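\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[A converse of B\'ezout's theorem]{A converse of B\'ezout's theorem for compact subsets of complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\CP^n$ be a compact set of $\sigma$-finite $2k$-dimensional Hausdorff measure. We prove that if almost all complex projective subspaces of codimension $k$ meet $X$ in the same finite number of points then, up to a purely unrectifiable set, $X$ is a finite union of complex algebraic varieties and of cones over real projective spaces. This removes the differentiability hypothesis from a theorem of Thom and Pohl, and extends it to singular sets.
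\end{abstract}

\maketitle

\section{Introduction}

A complex subvariety of $\CP^n$ of dimension $k$ and degree $d$ meets a generic projective subspace of codimension $k$ in exactly $d$ points. For a real submanifold of dimension $2k$, integral geometry computes the mean value of the number of intersection points, but this number usually depends on the subspace. The problem of finding the sets for which it is constant goes back to R. Thom's paper on finite geometry. The following results are known:
\begin{itemize}
\item[-] R. Thom \cite{RThom} stated that a compact connected smooth submanifold with this property is a complex algebraic variety, or the image of $\RP^{2k}\subset\CP^n$ by a complex projective transformation;
\item[-] Pohl \cite{Pohl} gave a complete proof, for submanifolds of class $C^4$;
\item[-] O. Thom \cite{OThom} studied the problem by means of a complex duality between real submanifolds, and allowed singular points under a regularity condition on a stratification.
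\end{itemize}
These works rely on differential geometry. To our knowledge the problem was open for submanifolds of class $C^1$, and there was no classification for general singular sets. On the other hand, King \cite{King} and Harvey and Shiffman \cite{HarveyShiffman} characterized complex varieties without any smoothness, but they start from an oriented cycle whose tangent spaces are already complex.

In this paper we solve Thom's problem for all compact sets of $\sigma$-finite Hausdorff measure. We do not assume that the set is a manifold, or a cycle, or that it admits a stratification.

Singular solutions appear in this generality. If $U$ is a real linear subspace of $\C^{n+1}$, let $[U]\subset\CP^n$ be the image of $U\setminus\{0\}$. When $\dim_\R U=2k+1$, a generic complex subspace of codimension $k$ meets $U$ along a real line, and so $[U]$ is a solution with $d=1$. If $[U]$ is not a complex projective subspace, we call it a \emph{real cone} of dimension $2k$. It is the union of the complex lines that join a copy of $\RP^{2b}\subset\CP^{2b}$ to a vertex $\CP^{a-1}$, where $a+b=k$ and $b\ge1$. For $a=0$ it is just a copy of $\RP^{2k}$.

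Our main result (Theorem \ref{Main}) says that there is nothing else. Let $1\le k\le n-1$, and let $X\subset\CP^n$ be a compact set of $\sigma$-finite $2k$-dimensional Hausdorff measure. Then almost every projective subspace of codimension $k$ meets $X$ in exactly $d$ points if and only if
$$X=V\cup C_1\cup\cdots\cup C_r\cup E,\qquad \deg V+r=d,$$
where $V$ is a complex algebraic set of pure dimension $k$, possibly empty, the $C_i$'s are distinct real cones of dimension $2k$, and $E$ is purely $2k$-unrectifiable. The set $E$ is missed by almost every subspace, so it cannot be avoided in the statement.

It follows that the conclusion of Thom and Pohl holds for topological submanifolds of $\sigma$-finite measure, in particular for Lipschitz submanifolds (Corollary \ref{CorTop}). For $C^1$ submanifolds and for sets definable in an o-minimal structure, it is enough to know the number of points for a dense set of subspaces (Corollary \ref{CorDense}). When $n\ge 2k$, we also determine the compact rectifiable sets of largest volume that meet almost every subspace in at most $d$ points (Corollary \ref{CorVol}). We do not know whether the $\sigma$-finiteness can be dropped.

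The main difficulty is to make the hypothesis local: two intersection points could disappear at one place of $X$ while two others appear elsewhere. Theorem \ref{Loc} excludes this. Its proof is a splitting in Fourier space, of the kind used for velocity averaging lemmas \cite{GLPS}. Real planes are then produced by plane topology, and a convexity argument applied to the Crofton formula shows that they lie entirely in $X$.

We fix some terminology:
\begin{itemize}
\item $\CP^n$ carries the Fubini--Study metric and $\HH^m$ is the $m$-dimensional Hausdorff measure; in an affine chart we use the Euclidean one, which has the same null sets;
\item a \emph{flat} is a complex projective subspace of codimension $k$, and $G$ is the Grassmannian of flats, with its invariant probability measure;
\item a subset of $\CP^n$ is \emph{negligible} if almost every flat misses it;
\item lines and hyperplanes are complex unless otherwise stated, and a \emph{real plane} is a real cone of dimension $2$, that is, a projective image of $\RP^2$;
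\item if $O$ is an open subset of $X$, then $\partial O$ is its frontier in $X$.
\end{itemize}

Section 2 gathers the facts that we need on rectifiable sets and on real cones. Section 3 is devoted to the localization theorem. We treat sets with complex tangent spaces in Section 4, and the other sets of dimension two in Section 5. The classification is completed in Section 6 by a slicing argument, and Section 7 gives the applications.

\section{Rectifiable sets and generic flats}

\subsection{The area formula}
We refer to \cite{Federer} for rectifiable sets and for the area and co-area formulas. We will also use Eilenberg's inequality (\cite{Federer}, 2.10.25): if $f$ is a Lipschitz map from a set $S$ to a Riemannian manifold of dimension $t\le s$, then
$$\int^*\HH^{s-t}\big(f^{-1}(y)\big)\,dy\le C\,\HH^s(S).$$

\begin{lemma}\label{Linear}
Let $T\subset\C^N$ be a real subspace of dimension $2l$. Almost every complex linear map $\C^N\to\C^l$ is bijective on $T$.
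\end{lemma}
\proof Let us write $T=(T\cap iT)\oplus T'$. A complex basis $u_1,\ldots,u_a$ of $T\cap iT$ and a real basis $v_1,\ldots,v_{2b}$ of $T'$ form together a $\C$-independent family, and $a+b=l$. A linear map sending $u_j$ to $e_j$, $v_{2j-1}$ to $e_{a+j}$ and $v_{2j}$ to $ie_{a+j}$ is bijective on $T$. So the determinant of the restriction to $T$ is a non-zero real polynomial. \endproof

In affine coordinates $(z,w)\in\C^{n-k}\times\C^k$, we set
$$\pi_A(z,w)=w-Az,\qquad \Lambda_{A,b}=\{\pi_A=b\},$$
where $A$ is a complex matrix and $b\in\C^k$. The pairs $(A,b)$ form a chart of $G$ whose complement is null.

Let $X\subset\CP^n$ be a compact set of $\sigma$-finite $\HH^{2k}$-measure. It is the disjoint union of a purely $2k$-unrectifiable set and of a set $R=\bigsqcup_{i\in\mathbb N}R_i$, where $R_i$ is a Borel subset of a $C^1$ submanifold $M_i$ of dimension $2k$. Removing a null set from $R$, we may assume that $R_i$ has density $1$ in $M_i$ at each of its points. For $x\in R_i$ we put $T_x=T_xM_i$, and we denote by $\mu$ the restriction of $\HH^{2k}$ to $R$.

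For $x\in R\cap\C^n$, let $J_x(A)$ be the real determinant of $\pi_A$ on an orthonormal basis of $T_x$. This polynomial is not zero, by Lemma \ref{Linear}. For a Borel function $u\ge0$ on the chart, the area formula reads
\begin{equation}\label{Area}
\int_{\C^k}\ \sum_{x\in R\cap\Lambda_{A,b}}u(x)\,db=\int u(x)\,|J_x(A)|\,d\mu(x).
\end{equation}

\begin{lemma}\label{Basic}
The following properties hold.
\begin{enumerate}
\item A Borel subset of $X$ is negligible if and only if it is $\mu$-null.
\item If $\mathcal N\subset G$ is a null set then, for $\mu$-almost every $x$, almost every flat through $x$ lies outside $\mathcal N$.
\item Let $x\in R$, let $O$ be a neighborhood of $x$, and let $\Lambda$ be a flat through $x$ transverse to $T_x$. The set of flats that meet $R\cap O$ has density $1$ at $\Lambda$.
\end{enumerate}
\end{lemma}
\proof By \cite{HJJL}, Theorem 1.2, a purely $m$-unrectifiable set of finite $\HH^m$-measure has a null image under almost every member of a transversal family of maps to $\R^m$. For a smooth family of linear maps $P_\lambda$ with bounded derivatives, transversality means that $\lambda\mapsto P_\lambda(v)$ is uniformly a submersion wherever $|v|=1$ and $|P_\lambda(v)|$ is small. The family $\pi_A$, with $A$ bounded, has this property, because $|z|$ is bounded from below when $(z,w)$ is a unit vector and $|w-Az|$ is small. Hence $X\setminus R$ is negligible. For subsets of $R$, (1) follows from (\ref{Area}), integrated in $A$. We get (2) in the same way, taking for $u(x)$ the value at $(A,\pi_A(x))$ of the characteristic function of $\mathcal N$.

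For (3), let $x\in R_i$. The map that sends a flat close to $\Lambda$ to its intersection point with $M_i$ near $x$ is a $C^1$ submersion, and $R_i$ has density $1$ at $x$. \endproof

\begin{definition}
{\rm A \emph{B\'ezout set} of degree $d$ is a compact set $X\subset\CP^n$ of $\sigma$-finite $\HH^{2k}$-measure, equal to the support of $\mu$, that meets almost every flat in exactly $d$ points.}
\end{definition}

The condition on the support is only a normalization, since the complement of the support of $\mu$ in $X$ is negligible. It implies that $R$ is dense in $X$, and that a B\'ezout set of degree $0$ is empty.

The measure $\mu$ of a B\'ezout set is finite. Indeed, $\int_{\|A\|\le1}|J_x(A)|\,dA$ is bounded from below, by compactness of the Grassmannian of real $2k$-planes. So (\ref{Area}) bounds the measure of each ball of each chart.

\subsection{Real cones}
Let $U\subset\C^{n+1}$ be a real subspace of dimension $2k+1$. In suitable complex coordinates $U=\R^{2b+1}\times\C^a\times\{0\}$, with $a+b=k$. If $b=0$, then $[U]$ is a complex projective subspace. So $[U]$ is a real cone if and only if $\dim_\C(U+iU)\ge k+2$.

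A real cone $C=[U]$ is a real algebraic set: it is given by the vanishing of the last coordinates and by the equations ${\rm Im}(z_i\bar z_j)=0$ in the first $2b+1$ ones. The complement of its vertex $[\C^a]$ is a connected real analytic manifold of dimension $2k$, dense in $C$, whose tangent spaces are not complex. Therefore $C$ meets any other real cone of dimension $2k$, and any complex algebraic set of dimension $k$, in an $\HH^{2k}$-null set.

The intersection of $C$ with a flat has the form $[U']$, where $U'\subset U$ is a non-zero subspace. Hence it is non-empty and connected. By Lemma \ref{Linear}, it is a single point for almost every flat.

\section{A localization theorem}

We begin with an estimate in a Euclidean space $\mathbb V$ of dimension $N$. For a Schwartz function $\varphi$ and $h>0$, we write $\varphi_h(v)=h^{-N}\varphi(v/h)$.

\begin{lemma}\label{Estimate}
Let $F\subset\mathbb V$ be an affine subspace with direction $F^0$ and Lebesgue measure $\lambda_F$, and let $g\in C^2_c(F)$. If the Fourier transform of $\varphi$ vanishes near $(F^0)^\perp$, then
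$$\big\|\varphi_h*(|g|\lambda_F)\big\|_{L^1(\mathbb V)}\le 2h^2\,\|D^2g\|_\infty\,\lambda_F({\rm supp}\,g)\int_{\mathbb V}|v|^2|\varphi(v)|\,dv.$$
\end{lemma}
\proof For $e\in F^0$ and $p\in F$, let
$$r_e(p)=|g(p-e)|-|g(p)|+{\rm sgn}(g(p))\,\partial_eg(p).$$
By Taylor's formula, $r_e\ge-\frac12\|D^2g\|_\infty|e|^2$. The function $r_e$ vanishes outside a set of measure at most $2\lambda_F({\rm supp}\,g)$. Its integral is zero, since the last term is almost everywhere the derivative of the Lipschitz function $|g|$. So its $L^1$-norm is twice that of its negative part, and
$$\|r_e\|_{L^1(F)}\le2\|D^2g\|_\infty\,\lambda_F({\rm supp}\,g)\,|e|^2.$$
The hypothesis on $\varphi$ implies that $\int_{F^0}\varphi(y+e)\,de=0$ and $\int_{F^0}\varphi(y+e)\,e\,de=0$ for every $y\in(F^0)^\perp$. Hence, if $c$ is the codimension of $F$,
$$\big(\varphi_h*(|g|\lambda_F)\big)(p+hy)=h^{-c}\int_{F^0}\varphi(y+e)\,r_{he}(p)\,de.$$
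We conclude by integrating over $p$ and $hy$. \endproof

\begin{theorem}\label{Loc}
Let $X$ be a B\'ezout set, let $O$ be an open subset of $X$, and let $\Lambda_0$ be a flat that misses $\partial O$. There is an integer $\nu=\nu(O,\Lambda_0)$ such that
$$\#(O\cap\Lambda)=\nu$$
for almost every $\Lambda$ in a neighborhood of $\Lambda_0$. If $\Lambda_0$ meets $O$, then $\nu\ge1$ and every flat close to $\Lambda_0$ meets $O$.
\end{theorem}
\proof {\bf First step:} We write the counting functions as superpositions of measures on affine subspaces. Let $(\zeta,w)\in\C^{n-k+1}\times\C^k$ be homogeneous coordinates such that $\Lambda_0=\{w=0\}$. The flats close to $\Lambda_0$ are the $\Lambda_B=\{w=B\zeta\}$, where $B$ lies in the Euclidean space $\mathbb V={\rm Hom}(\C^{n-k+1},\C^k)$.

The sets $\Lambda_0\cap O$ and $\Lambda_0\cap(X\setminus O)$ are compact, and the second one misses $\overline O$. So we can find disjoint compact neighborhoods $S_1,S_2$ of these sets in $\Lambda_0$ and $\delta>0$ such that the sets
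$$X_j=\big\{[\zeta:w]\in X\ \big|\ [\zeta]\in S_j,\ |w|\le\delta|\zeta|\big\},\qquad j=1,2,$$
cover $X\cap\{|w|\le\delta|\zeta|\}$, with $X_1\subset O$ and $X_2\cap O=\emptyset$. Let $\chi\ge0$ be a smooth function supported in $\{\|B\|<\delta\}$ and equal to $1$ near $0$, and let $u_j(B)=\chi(B)\,\#(X_j\cap\Lambda_B)$. If $d$ is the degree of $X$, then
\begin{equation}\label{Sum}
u_1+u_2=d\,\chi\quad\hbox{almost everywhere.}
\end{equation}

For $x=[\zeta:w]\in X_j$, let $F_x=\{B\ |\ B\zeta=w\}$. The normal space of $F_x$ is $\{\xi\zeta^*\ |\ \xi\in\C^k\}$. It lies in the closed cone
$$\Gamma_j=\big\{\xi\zeta^*\ \big|\ \xi\in\C^k,\ [\zeta]\in S_j\big\},$$
and $\Gamma_1\cap\Gamma_2\subset\{0\}$. Let us cut $X_j$ into Borel pieces according to which coordinate of $\zeta$ has the largest modulus. Each piece is bounded in the corresponding affine chart. Applying (\ref{Area}) in these charts and integrating in $A$, we obtain the equality of measures
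\begin{equation}\label{Super}
u_j(B)\,dB=\int_{X_j}|g_x|\,\lambda_{F_x}\,d\mu(x),
\end{equation}
where $g_x$ is the restriction of $\chi J_x$ to $F_x$, multiplied by a bounded constant. The $C^2$-norms of the $g_x$'s and the measures of their supports are bounded independently of $x$.

{\bf Second step:} We prove that $u_1$ belongs to the Sobolev space $W^{1,1}(\mathbb V)$. Let $\psi$ be a function whose Fourier transform is smooth, compactly supported and equal to $1$ near $0$, and let $\varphi=\psi_{1/2}-\psi$. The Fourier transform of $\varphi$ has compact support in $\mathbb V\setminus\{0\}$. By a partition of unity, we can write $\varphi=\varphi^1+\varphi^2$, where the Fourier transform of $\varphi^j$ is smooth, compactly supported, and vanishes near $\Gamma_j\cup\{0\}$. By (\ref{Sum}),
$$\varphi_h*u_1=\varphi^1_h*u_1-\varphi_h^2*u_2+d\,\varphi^2_h*\chi.$$
The first two terms are $O(h^2)$ in $L^1$, by (\ref{Super}), Lemma \ref{Estimate} and the finiteness of $\mu$. So is the third one, by Lemma \ref{Estimate} with $F=\mathbb V$. Since the Fourier transform of $\varphi_h*u_1$ is supported in a ball of radius $O(1/h)$, Bernstein's inequality gives $\|\nabla(\varphi_h*u_1)\|_{L^1}=O(h)$. Therefore the series
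$$u_1=\psi*u_1+\sum_{i\ge0}\varphi_{2^{-i}}*u_1$$
converges in $W^{1,1}$.

{\bf Third step:} On a ball around $0$, the Sobolev function $u_1$ takes integer values, so it is almost everywhere equal to a constant $\nu$. Assume that $y\in\Lambda_0\cap O$. There are points $x\in R\cap O$ arbitrarily close to $y$, and flats through them, transverse to $T_x$ and arbitrarily close to $\Lambda_0$. By Lemma \ref{Basic} (3), we get $\nu\ge1$. The last assertion follows, because the set of flats meeting $\overline O$ is closed and flats close to $\Lambda_0$ miss $\partial O$. \endproof

\begin{corollary}\label{One}
Let $X$ be a B\'ezout set of degree $d$. For $\mu$-almost every $x$, there is a flat $\Lambda_0$ through $x$ such that $X\cap\Lambda_0$ is finite and $\nu(O,\Lambda_0)=1$ for all small open neighborhoods $O$ of $x$.
\end{corollary}
\proof By Lemma \ref{Basic} (2), we can choose $\Lambda_0$ meeting $X$ in exactly $d$ points. The integers $\nu$ attached to disjoint small neighborhoods of these points are at least $1$, and their sum is $d$. \endproof

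\section{B\'ezout sets with complex tangent spaces}

We use the classical method of power sums, as in \cite{HarveyShiffman}. A related result on positive rectifiable currents that are not assumed to be closed can be found in \cite{DinhLawrence}.

\begin{proposition}\label{Complex}
Let $X$ be a B\'ezout set of degree $d\ge1$. If $T_x$ is a complex subspace for $\mu$-almost every $x$, then $X$ is a complex algebraic set of pure dimension $k$ and degree $d$.
\end{proposition}
\proof Inside a flat that meets $X$ in a finite set, we can find a projective subspace $Y$ of codimension $k+1$ in $\CP^n$ that misses $X$. By Fubini's theorem, almost every hyperplane containing $Y$ is $\mu$-null. We take one of them as the hyperplane at infinity, and we choose the coordinates so that $Y$ is the part at infinity of $\{w=0\}$. Then $|z|\le C(1+|w|)$ on $X\cap\C^n$. Replacing $w$ with $w-A_0z$ for a small generic $A_0$, we may also assume that $J_x(0)\ne0$ for $\mu$-almost every $x$.

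For $\psi\in C_c^\infty(\C^k)$, formula (\ref{Area}) gives
\begin{equation}\label{Test}
\int\psi(w-Az)\,|J_x(A)|\,d\mu(x)=d\int_{\C^k}\psi
\end{equation}
for almost every small $A$, hence for every small $A$ by continuity. Let $\ell=\ell(z)$ be a linear form and let us take $Az=t\,\ell(z)e_i$, with $t\in\C$ small. Since $T_x$ is complex, $|J_x(A)|$ is the squared modulus of a complex determinant. Since $A$ has rank at most one, this determinant has the form $\Delta(x)+t\Delta_i(x)$, where $\Delta$ and $\Delta_i$ are bounded. For $j\ge1$ and almost every $b\in\C^k$, we set
$$m_j(b)=\sum_{x\in R\cap\Lambda_{0,b}}\ell^j,\qquad g_{ij}(b)=\sum_{x\in R\cap\Lambda_{0,b}}\ell^{j-1}\frac{\Delta_i}{\Delta}.$$
These sums have $d$ terms. We have $|m_j(b)|\le C_j(1+|b|)^j$, and $g_{ij}\in L^2_{\rm loc}$ by (\ref{Area}), because $|J_x(0)|=|\Delta|^2$. Let $\partial_i=\partial/\partial w_i$. Applying $(\partial/\partial t)^j$ to (\ref{Test}) at $t=0$, we find
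$$\int\Big((-\ell)^j\,\partial_i^j\psi\,|\Delta|^2+j(-\ell)^{j-1}\,\partial_i^{j-1}\psi\,\Delta_i\overline\Delta\Big)d\mu=0.$$
By (\ref{Area}), this means that $\partial_i^jm_j=-j\,\partial_i^{j-1}g_{ij}$ in the sense of distributions. So the elliptic operator $\sum_i(\bar\partial_i\partial_i)^j$, of order $2j$, sends $m_j$ to $H^{1-2j}_{\rm loc}$. Therefore $m_j\in H^1_{\rm loc}$.

Up to a null set, $R$ is a countable disjoint union of graphs $\{z=f_\alpha(w),\ w\in B_\alpha\}$, where $f_\alpha$ is of class $C^1$ near the Borel set $B_\alpha$ and has a complex linear differential on $B_\alpha$. Almost every $b$ lies in exactly $d$ of the $B_\alpha$'s. On the intersection of $d$ such sets, $m_j$ is almost everywhere equal to $\sum\ell(f_\alpha)^j$, and so the gradients of these two functions agree almost everywhere there. Hence $\bar\partial m_j=0$. In view of its growth, $m_j$ is a polynomial.

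By Newton's identities, there is a polynomial $P_\ell(b,s)$, monic in $s$, that equals $\prod_{x\in R\cap\Lambda_{0,b}}(s-\ell)$ for almost every $b$. Let $W\subset\C^n$ be defined by the equations $P_\ell(w,\ell(z))=0$, where $\ell$ runs over a countable dense set of linear forms. This algebraic set is finite over $\C^k$, and it has the same fibre as $R$ over almost every $b$. Let $V\subset\CP^n$ be the closure of the union of its $k$-dimensional components. Then $V$ and $R$ differ by an $\HH^{2k}$-null set. Since $X$ is the support of $\mu$, we get $X=V$, and $\deg V=d$ by B\'ezout's theorem. \endproof

\section{Real planes in B\'ezout sets of dimension two}

In this section $k=1$, so that flats are hyperplanes. Let $X$ be a B\'ezout set, and let $R'$ be the set of points $x\in R$ where $T_x$ is not a complex line. We note that $\mu(R'\cap L)=0$ for every line $L$, since $T_x=T_xL$ at almost every point of $R\cap L$.

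\begin{proposition}\label{Plane}
If $\mu(R')>0$, then $X$ contains a real plane.
\end{proposition}

The proof consists of Lemmas \ref{Secants}, \ref{Piece} and \ref{Whole}, in which we assume that $\mu(R')>0$.

For $p\in R$, let $Q_p$ be the union of the lines through $p$ that are tangent to a non-zero vector of $T_p$. By Lemma \ref{Linear}, applied in the quotient by the direction of the line $pq$, if $q\notin Q_p$ then a generic hyperplane through $p$ and $q$ is transverse to $T_p$. If $p\notin R'$, then $Q_p$ is a line. If $p\in R'$, there are affine coordinates $(y_1,\ldots,y_n)$ centered at $p$ in which $T_p=\R^2\times\{0\}$, and
\begin{equation}\label{Q}
Q_p=\big\{{\rm Im}(y_1\bar y_2)=0,\ y_3=\cdots=y_n=0\big\}.
\end{equation}
In this case $Q_p$ spans a complex projective plane $\Pi_p$. In $\Pi_p$ it is the zero set of a Hermitian form $h_p$, it is a smooth real hypersurface away from $p$, and its lines form a circle in the pencil of lines through $p$.

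\subsection{Secant lines}

\begin{lemma}\label{Secants}
The set $\{(p,q)\in R'\times R\ |\ q\in Q_p\}$ has positive $\mu\times\mu$-measure.
\end{lemma}
\proof Let us suppose that this set is null.

{\bf First step:} We find a Lipschitz disc $D$, open in $X$, with $\mu(R'\cap D)>0$. By Corollary \ref{One}, there are a point $x$, all of whose neighborhoods meet $R'$ in positive measure, a hyperplane $\Lambda_0$ through $x$, and an open neighborhood $O$ of $x$, bounded in an affine chart, such that $\nu(O,\Lambda_0)=1$. Let $\mathcal U$ be an open neighborhood of $\Lambda_0$ such that every $\Lambda\in\mathcal U$ misses $\partial O$ and meets $O$, and almost every $\Lambda\in\mathcal U$ meets $O$ only once.

We claim that every $\Lambda\in\mathcal U$ meets $O$ only once. Assume that $p_0\ne q_0$ lie in $O\cap\Lambda$. Let $O_1,O_2\subset O$ be disjoint open neighborhoods of these points, so small that any $p\in O_1$ and $q\in O_2$ lie on a common member of $\mathcal U$. Let $p\in R\cap O_1$ and $q\in R\cap O_2$. If $q\notin Q_p$ and $p\notin Q_q$, some member of $\mathcal U$ through $p$ and $q$ is transverse to both $T_p$ and $T_q$. By Lemma \ref{Basic} (3), the members of $\mathcal U$ that meet $O$ twice then have positive measure, which is impossible. So, by our assumption, for almost every pair $(p,q)$ the line $pq$ is equal to $Q_p$ or to $Q_q$.

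By Fubini's theorem, for almost every pair this line is one of the countably many lines $L_i$ of positive $\mu$-measure. Thus
$$\sum_i\mu(O_1\cap L_i)\,\mu(O_2\cap L_i)=\mu(O_1)\,\mu(O_2)>0.$$
It follows that a single line $L_i$ has full measure in $O_1\cup O_2$. It then contains $O_1\cup O_2$, so it is the line $p_0q_0$ and it lies in $\Lambda$. Since any point of $O\cap\Lambda$ can be taken for $p_0$, the compact set $O\cap\Lambda$ is open in $X$. By Theorem \ref{Loc}, it meets every hyperplane close to $\Lambda$. This is false for the hyperplanes parallel to $\Lambda$, and the claim is proved.

Let us take coordinates with $x=0$ and $\Lambda_0=\{w=0\}$. By the claim, for $\epsilon$ small the set $D=O\cap\{|w|<\epsilon\}$ is the graph $z=f(w)$ of a map defined on a disc. Two points of $D$ with $|w-w'|<\epsilon|z-z'|$ would lie on a common member of $\mathcal U$. Hence $f$ is Lipschitz.

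We have $\HH^2(D\setminus R)=0$. We now fix a point $p\in R'\cap D$ such that $\mu(Q_p)=0$, $f$ is differentiable at $w(p)$, $T_p$ is the tangent plane of $D$, and $w(p)$ is a Lebesgue point of $df$.

{\bf Second step:} We prove that if a hyperplane $\Lambda$ through $p$ is not transverse to $T_p$, then the connected component of $p$ in $D\cap\Lambda$ is not compact.

Let us write $\Lambda=\{g=0\}$, where $g$ is a complex affine function, and let us assume that this component is compact. It then has an open neighborhood $D_1$, relatively compact in $D$, such that $g$ does not vanish on $\partial D_1$. Let $\Delta\subset\C$ be a disc around $0$ whose closure misses $g(\partial D_1)$, and let $\Omega$ be the component of $p$ in $D_1\cap g^{-1}(\Delta)$. The map $g:\Omega\to\Delta$ is proper. Theorem \ref{Loc}, applied to the hyperplanes $\{g=c\}$, gives the following property:
\begin{itemize}
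\item[$(*)$] if $W$ is open and relatively compact in $D$, then each point of $g(W)\setminus g(\partial W)$ is interior to $g(W)$.
\end{itemize}

A component $K$ of a fibre $\Omega\cap g^{-1}(c)$ does not separate $D$. Otherwise $D\setminus K$ would have a relatively compact component $W$, with $\partial W\subset K$. By $(*)$, the frontier of the compact set $g(\overline W)$ would be reduced to $c$. So $g$ would be equal to $c$ on the connected set $W\cup K$, and $K$ would not be a component.

Let $\sigma:\Omega\to\Omega'$ be the proper map that collapses the components of the fibres of $g$, and let us write $g=g'\circ\sigma$. By Moore's theorem, the quotient of a plane domain by an upper semicontinuous decomposition into non-separating continua is homeomorphic to this domain (\cite{Daverman}, Theorem 25.1). Moreover $\sigma$ has degree $\pm1$, because its fibres are acyclic. The fibres of $g'$ are totally disconnected, so each $y\in\Omega'$ has arbitrarily small neighborhoods whose frontier misses the fibre of $y$. By $(*)$, $g'$ is open. Sto\"{\i}low's theorem \cite{Whyburn} states that an open continuous map from a surface to $\C$ with totally disconnected fibres is holomorphic for some complex structure. Consequently we can orient $D$ in such a way that $g$ has a positive local degree at each point of $\Omega$ that is isolated in its fibre. In particular ${\rm Jac}\,g\ge0$ almost everywhere on $\Omega$, where Jacobians and integrals are taken in the coordinate $w$.

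Let $\nu=\nu(\Omega,\Lambda)$, and let $\psi\ge0$ be a continuous function on $\C$ with integral $1$ and small support, such that $\psi(0)>0$. For every complex affine function $\tilde g$ close to $g$, we have
$$\int_\Omega\psi(\tilde g)\,|{\rm Jac}\,\tilde g|=\nu,\qquad\int_\Omega\psi(\tilde g)\,{\rm Jac}\,\tilde g=\deg(g,\Omega,0).$$
The first equality holds for almost every $\tilde g$ by Theorem \ref{Loc} and the area formula, and then for every $\tilde g$ by continuity. The second one is the degree formula for Lipschitz maps. Taking $\tilde g=g$, we see that the two right-hand sides are equal. Hence, for every $\tilde g$ close to $g$, we have ${\rm Jac}\,\tilde g\ge0$ almost everywhere near $p$, and so at the Lebesgue point $p$.

But $T_p$ is not a complex line, so every real linear map $T_p\to\C$ is the restriction of a complex linear form. Since $dg$ is not invertible on $T_p$, there are functions $\tilde g$ arbitrarily close to $g$ with ${\rm Jac}\,\tilde g(p)<0$. This contradiction ends the second step.

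{\bf Third step:} We use coordinates on our chart as in (\ref{Q}). Let $\mathcal A$ be the affine space of complex linear maps $\alpha=(\alpha_1,\alpha_2):\C^n\to\C^2$ that restrict to the identity on $\C^2\times\{0\}$. Each $\alpha\in\mathcal A$ is injective on $T_p$, so it does not vanish on some annulus $D'=\{r\le|w-w(p)|\le2r\}$ of $D$. The map $[\alpha_1:\alpha_2]:D'\to\CP^1$ is Lipschitz. Its fibre over a point of $\RP^1$ is cut out by a hyperplane through $p$ that is not transverse to $T_p$. By the second step, this fibre meets each circle of the annulus, so its length is at least $r$. By Eilenberg's inequality,
$$\HH^2\big(D\cap\{{\rm Im}(\alpha_1\overline{\alpha_2})=0\}\big)>0.$$
By Fubini's theorem, there is a set of points $q\in D$ of positive measure for which the polynomial $\alpha\mapsto{\rm Im}(\alpha_1(q)\overline{\alpha_2(q)})$ vanishes on a subset of $\mathcal A$ of positive measure, hence identically. (For $n=2$, $\mathcal A$ is a point.) Such a point $q$ lies in $\C^2\times\{0\}$, for otherwise $\alpha(q)$ would take all values in $\C^2$. So it lies in $Q_p$. This contradicts $\mu(Q_p)=0$. \endproof

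\begin{lemma}\label{Piece}
There is a real plane $P$ such that $\mu(P)>0$.
\end{lemma}
\proof Let $Z$ be the union of the countably many lines of positive $\mu$-measure. By Lemma \ref{Secants}, the set $R''$ of points $p\in R'\setminus Z$ such that $\mu(Q_p)>0$ has positive measure. For such a point, $Q_p$ meets each of these lines in at most a circle, and so $\mu(\Pi_p\setminus Z)>0$. Two distinct complex planes meet in at most a line, so only countably many of them have this property. Shrinking $R''$, we may assume that $\Pi_p$ is a fixed plane $\Pi$.

Let us say that a real vector space $H$ of Hermitian forms on $\Pi$ is \emph{charged} if $\{p\in R''\ |\ h_p\in H\}$ has positive measure. For two distinct minimal charged spaces, the corresponding subsets of $R''$ have a null intersection. So there are countably many minimal charged spaces. By Fubini's theorem, the space of forms vanishing at $q$ is charged for a set of points $q\in R\cap\Pi$ of positive measure, and it then contains a minimal one. Hence there are sets $A\subset R''$ and $B\subset R\cap\Pi$ of positive measure such that
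$$B\subset Q_p\quad\hbox{for every }p\in A.$$
We may assume that each point of $B\cap R_i$ is a density point of this set in $M_i$.

Let $q\in B$ and $p\in A$, with $p\ne q$. Then $T_q$ lies in the three-dimensional real space $T_qQ_p$, which also contains the tangent space of the line $pq$. So this line is tangent to a non-zero vector of $T_q$. Thus $A\subset Q_q$ for every $q\in B$. Since $A$ is not contained in a line, we get $B\subset R'$, and $\Pi_q=\Pi$ for $q\in B$.

Let us fix $p\in A$. The projection $\Pi\setminus\{p\}\to\CP^1$ from $p$ maps $B\setminus\{p\}$ into a circle. Its differential does not vanish on $T_q$, because $T_q$ is not a complex line. By the co-area formula, some line $L$ through $p$ contains two distinct points $q_1,q_2$ of $B\setminus\{p\}$. Let $(y_1,y_2)$ be affine coordinates on $\Pi\setminus L$ in which the lines through $q_j$ are the level sets of $y_j$. The lines of $Q_{q_j}$ form a circle of the pencil that contains $L$. So $Q_{q_j}\setminus L=\{y_j\in l_j\}$, where $l_j\subset\C$ is a real affine line. Therefore $A\setminus L$ is contained in $l_1\times l_2$, whose closure is a real plane. \endproof

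\subsection{A variation of the Crofton formula}

\begin{lemma}\label{Whole}
If $P$ is a real plane and $\mu(P)>0$, then $P\subset X$.
\end{lemma}
\proof Let $\omega$ be the area form of $\CP^1$ with total mass $1$. Let $\alpha:\C^{n+1}\to\C^2$ be a surjective linear map whose kernel, seen in $\CP^n$, misses $X$. It induces a smooth map $\rho_\alpha$ from a neighborhood of $X$ to $\CP^1$. We have the Crofton formula
\begin{equation}\label{Crofton}
\int\big|\rho_\alpha^*\omega(T_x)\big|\,d\mu(x)=d,
\end{equation}
where $d$ is the degree of $X$. Indeed, for almost every $\alpha$, almost every hyperplane of the pencil meets $R$ in $d$ points, and (\ref{Crofton}) is the area formula. The general case follows by continuity.

Assume that $y\in P\setminus X$. We choose homogeneous coordinates $x_0,\ldots,x_n$ such that $P=[\R^3\times\{0\}]$ and $y=[0:0:1:0:\cdots:0]$. The image of $X$ under the projection from $y$ is $\HH^4$-null, so a generic subspace of codimension $2$ through $y$ misses $X$. Such a subspace has equations $\alpha_0=\alpha_1=0$, where $\alpha_j-x_j$ is a linear form in $x_3,\ldots,x_n$. For $t$ real and small, let $j_t(x)$ be the value of $\rho_\alpha^*\omega$ on an orthonormal basis of $T_x$, for $\alpha=(\alpha_0,\alpha_1+itx_2)$. We have $j_t=j_0+tj'+O(t^2)$ uniformly on $R$.

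The quantity $|j_0+tj'|+|j_0-tj'|-2|j_0|$ is non-negative, and it is equal to $2|tj'|$ where $j_0=0$. Hence (\ref{Crofton}) gives
$$0=\int\big(|j_t|+|j_{-t}|-2|j_0|\big)\,d\mu\ge2|t|\int_{\{j_0=0\}}|j'|\,d\mu-O(t^2).$$
So $j'=0$ almost everywhere on $\{j_0=0\}$. But on the affine part $\{x_0=1\}$ of $P$ our map is $(x_1,x_2)\mapsto x_1+itx_2$, and $T_x=T_xP$ almost everywhere on $R\cap P$. Thus $j_0=0$ and $j'\ne0$ almost everywhere on $R\cap P$. This contradicts $\mu(P)>0$. \endproof

\section{The classification theorem}

We first show that a real cone can be removed from a B\'ezout set. Here $k$ is again arbitrary.

\begin{lemma}\label{Remove}
Let $X$ be a B\'ezout set of degree $d$ that contains a real cone $C$ of dimension $2k$. The closure $X'$ of $X\setminus C$ is a B\'ezout set of degree $d-1$, and $\HH^{2k}(X'\cap C)=0$.
\end{lemma}
\proof Since $\HH^{2k}(C\setminus R)=0$, Corollary \ref{One} applies to almost every $x\in C$. Let $\Lambda_0$ and $O$ be given by this corollary. The set $C\cap\Lambda_0$ is finite and connected, so it is $\{x\}$. Since every flat meets $C$, every flat close to $\Lambda_0$ meets $C\cap O$. As $\nu(O,\Lambda_0)=1$, almost every flat close to $\Lambda_0$ misses $O\setminus C$. By Lemma \ref{Basic} (3), the set $R\setminus C$ does not accumulate at $x$. It is dense in $X\setminus C$, so $x\notin X'$.

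Hence $X'\cap C$ is a null set. Almost every flat misses it and meets $C$ once, so it meets $X'$ in $d-1$ points. Finally $X'$ is the support of the restriction of $\mu$ to $X\setminus C$. \endproof

\begin{theorem}\label{Main}
Let $1\le k\le n-1$ and let $d\ge0$ be an integer. Let $X\subset\CP^n$ be a compact set of $\sigma$-finite $\HH^{2k}$-measure. Almost every complex projective subspace of codimension $k$ meets $X$ in exactly $d$ points if and only if
$$X=V\cup C_1\cup\cdots\cup C_r\cup E,\qquad\deg V+r=d,$$
where $V$ is a complex algebraic set of pure dimension $k$, possibly empty, $C_1,\ldots,C_r$ are distinct real cones of dimension $2k$, and $E$ is purely $2k$-unrectifiable.
\end{theorem}
\proof The sufficiency follows from B\'ezout's theorem and from Section 2. For the necessity, we take for $E$ the complement in $X$ of the support of $\mu$, and we are reduced to the case of a B\'ezout set. We argue by induction on $d$, the case $d=0$ being trivial. Let $R'$ be the set of points $x\in R$ where $T_x$ is not complex. If $\mu(R')=0$, we apply Proposition \ref{Complex}. If $\mu(R')>0$, it is enough by Lemma \ref{Remove} to find one real cone of dimension $2k$ in $X$.

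For $k=1$ this is Proposition \ref{Plane}, and so the theorem is proved for $k=1$ and for all $n$ and $d$. We now assume that $k\ge2$ and that $\mu(R')>0$.

{\bf First step:} We describe the slices of $X$. Let us call a projective subspace $\Sigma$ of codimension $k-1$ \emph{good} if $X\cap\Sigma$ has $\sigma$-finite $\HH^2$-measure and meets almost every hyperplane of $\Sigma$ in $d$ points. Almost every $\Sigma$ is good, by Eilenberg's inequality and Fubini's theorem. By the case $k=1$, if $\Sigma$ is good then $X\cap\Sigma$ is the union of a set negligible in $\Sigma$ and of a set $X_\Sigma$ made of finitely many irreducible complex curves and real planes. We call these the components of $X_\Sigma$. If a real plane is given the degree $1$, the sum of their degrees is $d$.

In fact $X\cap\Sigma=X_\Sigma$. To see this, let $q\in X\cap\Sigma$. A generic subspace of codimension $2$ of $\Sigma$ through $q$ meets $X$ only at $q$. By Eilenberg's inequality, some hyperplane $\Lambda$ of $\Sigma$ that contains this subspace meets $X$ in a countable set. So $q$ has arbitrarily small open neighborhoods $O$ in $X$ such that $\partial O\cap\Lambda=\emptyset$. By Theorem \ref{Loc}, all flats close to $\Lambda$ meet $O$, in particular those that lie in $\Sigma$. Hence $O\cap\Sigma$ is not negligible in $\Sigma$, and $q\in X_\Sigma$.

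{\bf Second step:} We choose a base point. Almost every flat $\Lambda$ meets $X$ in $d$ points and is such that almost every $\Sigma\supset\Lambda$ is good. For such a pair $(\Lambda,\Sigma)$, the number of points of $\Lambda$ on a component of $X_\Sigma$ is at most its degree. So each point of $X\cap\Lambda$ lies on only one component. By Lemma \ref{Basic} (2), for $\mu$-almost every $x$ and almost every $\Sigma$ through $x$, the set $X\cap\Sigma$ coincides near $x$ with a single component $Z_\Sigma$.

Furthermore, for almost every $x\in R_i$ and almost every $\Sigma$ through $x$, the subspace $\Sigma$ is transverse to $M_i$ at $x$, and $x$ is a density point of $R_i\cap\Sigma$ in the surface $M_i\cap\Sigma$. This follows from Lemma \ref{Linear} and from the theorems of Lebesgue and Fubini, applied to families of parallel subspaces. Then $\tau_\Sigma=T_x\cap T_x\Sigma$ is a two-dimensional real space contained in the tangent cone of $Z_\Sigma$ at $x$. If $\tau_\Sigma$ is not a complex line, then $Z_\Sigma$ is a real plane tangent to $\tau_\Sigma$.

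We fix a point $x\in R'$ with these properties and we put $T=T_x$. Let us say that a two-dimensional real subspace $\tau\subset T$ is \emph{admissible} if it is not a complex line and $\tau=\tau_\Sigma$ for some $\Sigma$ as above.

We claim that almost every $\tau$ is admissible. We can write $T=\C^a\times\R^{2b}\times\{0\}$, with $b\ge1$. Almost every $\tau$ projects injectively to $\R^{2b}$. Then it is not a complex line and $(\tau+i\tau)\cap T=\tau$. By Lemma \ref{Linear}, applied to the image of $T$ in $\C^n/(\tau+i\tau)$, there is a subspace $\Sigma$ transverse to $T$ such that $\tau_\Sigma=\tau$. So the image of the smooth map $\Sigma\mapsto\tau_\Sigma$ has full measure. By Sard's theorem, so does the image of the open set where this map is a submersion. By Fubini's theorem, this remains true when a null set of subspaces $\Sigma$ is discarded, which proves the claim.

{\bf Third step:} We glue the real planes through $x$. Let $x=[\hat x]$, and let us identify a chart centered at $x$ with $\hat x+H$, where $H\subset\C^{n+1}$ is a complement of $\C\hat x$. Thus $T\subset H$. For an admissible $\tau$, the real plane $Z_\Sigma$ can be written $[U_\tau]$ with $\hat x\in U_\tau$, and then
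$$U_\tau=\R\hat x+\big\{v+i\phi_\tau(v)\hat x\ \big|\ v\in\tau\big\},$$
where $\phi_\tau$ is a real linear form on $\tau$. For $v\in\tau\setminus\{0\}$, the line $\{\hat x+sv\ |\ s\in\C\}$ lies in $\Sigma$. Near $x$, it meets $X$ along the circle or real line of equation ${\rm Im}(1/s)=\phi_\tau(v)$. Therefore $\phi_\tau(v)$ depends only on $v$, and we denote it by $\phi(v)$. The function $\phi$ is linear on each admissible subspace.

By Fubini's theorem, there is a basis $v_1,\ldots,v_{2k}$ of $T$ such that, for almost every $t\in\R^{2k}$, the subspace spanned by $t_1v_1+\cdots+t_jv_j$ and $v_{j+1}$ is admissible for each $j\in\{1,\ldots,2k-1\}$. For these $t$ we obtain $\phi(\sum t_jv_j)=\sum t_j\phi(v_j)$. So $\phi$ is almost everywhere equal to a linear form $\Phi$ on $T$. Let
$$U=\R\hat x+\big\{v+i\Phi(v)\hat x\ \big|\ v\in T\big\}.$$
Almost every vector of $U$ represents a point of the closed set $X$, so $[U]\subset X$. The space $U$ has dimension $2k+1$. Since $T$ is not complex, $U+iU=\C\hat x+T+iT$ has complex dimension at least $k+2$. Hence $[U]$ is a real cone of dimension $2k$. \endproof

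\section{Some applications}

\subsection{Manifolds and definable sets}

\begin{corollary}\label{CorTop}
Let $X\subset\CP^n$ be a set of $\sigma$-finite $\HH^{2k}$-measure, homeomorphic to a closed connected manifold of dimension $2k$. Assume that almost every flat meets $X$ in exactly $d\ge1$ points. Then either $X$ is an irreducible complex algebraic variety of degree $d$, or $d=1$ and $X$ is the image of $\RP^{2k}$ by a complex projective transformation.
\end{corollary}
\proof By Theorem \ref{Main}, $X$ contains a set $Z$ which is an irreducible complex variety of dimension $k$ or a real cone of dimension $2k$. As a compact real algebraic set, $Z$ is triangulable and has a non-zero fundamental class modulo $2$ \cite{BCR}. A proper closed subset of $X$ has no \v{C}ech cohomology in degree $2k$, so $Z=X$.

It remains to exclude real cones with $a\ge1$. Near a point of its vertex, such a set is the product of $\C^{a-1}$ and of the cone over $L=(\mathbb S^1\times\mathbb S^{2b})/\pm1$. Its local homology in degree $2a<2k$ is $H_1(L)\ne0$. Hence it is not a manifold. \endproof

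\begin{corollary}\label{CorDense}
Let $X\subset\CP^n$ be a non-empty compact set. Assume that the flats that meet $X$ in exactly $d$ points are dense in $G$.
\begin{enumerate}
\item If $X$ is a connected $C^1$ submanifold of dimension $2k$ without boundary, the conclusion of Corollary \ref{CorTop} holds.
\item If $X$ is definable in an o-minimal structure on the real field and has pure dimension $2k$, then $X=V\cup C_1\cup\cdots\cup C_r$, with the notation of Theorem \ref{Main}.
\end{enumerate}
\end{corollary}
\proof In case (1), the flats transverse to $X$ form an open set, which has full measure by (\ref{Area}). The number of intersection points is locally constant on this set, so it is equal to $d$. In case (2), the flats that meet $X$ in $d$ points form a dense definable set, so its complement has positive codimension \cite{Dries}. In both cases $X$ is a finite union of $C^1$ submanifolds, those of dimension $2k$ being dense in $X$. So $X$ is a non-empty B\'ezout set and $d\ge1$. We apply Corollary \ref{CorTop} and Theorem \ref{Main}. \endproof

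\subsection{Sets of largest volume}
The inequality of the next corollary comes directly from the kinematic formula of Poincar\'e. Theorem \ref{Main} gives the case of equality.

\begin{corollary}\label{CorVol}
Let $n\ge2k$, and let $X\subset\CP^n$ be a compact countably $2k$-rectifiable set that meets almost every flat in at most $d$ points. Then
$$\HH^{2k}(X)\le d\cdot\HH^{2k}(\RP^{2k}).$$
Equality holds if and only if $X$ is the union of a null set and of $d$ distinct images of $\RP^{2k}$ by unitary transformations.
\end{corollary}
\proof By Poincar\'e's formula \cite{Howard}, the mean number of intersection points of $X$ with a flat is $\int c(T_x)\,d\mu(x)$. Here $c(T)$ is a fixed positive multiple of the expectation of $|\det\pi_{|T}|$, where $\pi:\C^n\to\C^k$ is a standard complex Gaussian linear map.

The space $T$ has an orthonormal basis $e_1,f_1,\ldots,e_k,f_k$ in which the K\"ahler form is $\sum t_j\,e_j^*\wedge f_j^*$. The pairs $(\pi e_j,\pi f_j)$ are independent. Let us fix all of them except the $j$-th one. Up to a factor that does not depend on $t_j$, the determinant is then that of the projections of $\pi e_j$ and $\pi f_j$ to a two-dimensional real space $W$ orthogonal to the fixed vectors. Let $\theta$ be the value of the K\"ahler form on an orthonormal basis of $W$, and let $s=t_j\theta$. After normalization, the entries $m_{11},m_{22}$ of this $2\times2$ matrix have variance $1$ and covariance $s$. The entries $m_{12},m_{21}$ are independent of them and have variance $1$ and covariance $-s$. So the determinant has the law of $(1+s)\xi-(1-s)\eta$, where $\xi$ and $\eta$ are independent standard exponential variables. Its mean absolute value is $1+s^2$.

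Hence $c(T)$ is a non-decreasing function of each $|t_j|$. It is increasing in $|t_j|$ when the other $t_i$'s vanish, since then $\theta\ne0$ almost surely. So $c(T)$ is minimal exactly when $T$ is isotropic. The minimum is $1/\HH^{2k}(\RP^{2k})$, because $\RP^{2k}$ is isotropic and meets almost every flat once. This proves the inequality. It also shows that equality holds if and only if almost every flat meets $X$ in $d$ points and almost every $T_x$ is isotropic.

In this case Theorem \ref{Main} applies, $E$ is a null set, $V$ is empty, and $X$ contains $d$ distinct isotropic real cones $[U]$. If $u,v\in U$ are orthogonal to a unit vector $\hat x\in U$ for the real scalar product, the Fubini--Study form at $[\hat x]$, evaluated on the images of $u$ and $v$, is a fixed non-zero multiple of ${\rm Im}\langle u,v\rangle$. This number vanishes when $[\hat x]$ is not in the vertex, hence for every $\hat x$ by continuity. Since $\dim U\ge3$, the Hermitian product is real on $U$. Therefore $U$ is a unitary image of $\R^{2k+1}$. The converse is clear. \endproof

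\end{document}
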